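# Electromagnetically induced transparency with Cu₂O excitons beyond congruent dark states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rydberg exciton lines of Cu₂O sit on a phonon-assisted absorption background that limits their use in nonlinear optics. Electromagnetically induced transparency (EIT) can remove a line and the background together, but so far only if a ratio $\beta$ of material matrix elements happens to equal one. Here, we lift this condition. With one long-lived level, no control waveform can lower the absorption below a floor that vanishes only at $\beta=1$. Two levels with different ratios, driven by matched frequency combs, instead form a dark state that recurs with every pulse. For $N$ control tones, the absorption falls as $1/N^2$, down to the limit set by Rydberg decay. We prove this for any control intensity, crystal thickness and phonon spectrum, show that the scaling is optimal, and find the exact optimum for weak control.

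---

In atomic gases, EIT converts the interaction between Rydberg states into an interaction between photons [1,2]. The Rydberg excitons of Cu₂O [3] offer a route to such physics in a crystal. Their blockade has been observed [4], they have been driven by microwaves [5], and EIT schemes have been proposed for them [6]. However, the probe light also creates pairs of a $1s$ exciton and an optical phonon [7,8], which add a broad background to every line of the yellow series.

Walther, Grünwald and Pohl showed that EIT acts on this background as well [9]. In their scheme, one control field couples a long-lived $s$-state to a $p$-exciton and to the exciton–phonon continuum. Each pathway has its own dark state. The crystal becomes fully transparent only if the two coincide, which they call congruent EIT. This requires $\beta=1$, where $\beta$ is a ratio of four matrix elements that does not depend on the control intensity. Otherwise one must accept residual absorption, or detune the probe and give up the $p$-resonance. The same obstacle is known for a discrete state in several continua [10] and for atoms with several excited levels [11–13].

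In this work, we show that congruence is unnecessary. A suitable superposition of two levels is dark for both pathways. It dephases because the levels are not degenerate, but it recurs at their beat frequency, and light that arrives only at the recurrences is transmitted. The ingredients have a long history. They include dark superpositions of degenerate levels [14], several bound states trapped by one continuum [15], population trapping and transfer by pulse trains [16–18], and matched pulses [19,20]. Our contribution is to use them to cancel independent absorption channels with mismatched couplings, and to establish sharp limits for this cancellation.

We use the linear rotating-wave model of Ref. [9], extended to $K$ long-lived levels with amplitudes $S_j$, widths $\Gamma_j>0$ and two-photon detunings $\delta_j$. We set $\hbar=1$ and absorb the factor $1/(cn)$ into the probe couplings. The probe envelope is $\mathcal E(z,t)$, with $t$ the retarded time. The control envelope $C(t)$ is undepleted and normalized to $\langle|C|^2\rangle=1$, where brackets denote a time average. The $p$-exciton ($a=p$) and the background ($a=b$) are driven by

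$$f_a=g_a\mathcal E+C^*\sum_j\Omega_{aj}S_j, \tag{1}$$

with real couplings $g_a$ and $\Omega_{aj}$. The equations of motion are

$$X_a(\omega)=-iD_a(\omega)f_a(\omega), \tag{2}$$

$$\dot S_j=-(\Gamma_j+i\delta_j)S_j-iC\sum_a\Omega_{aj}X_a, \tag{3}$$

$$\partial_z\mathcal E=-i\sum_a g_aX_a . \tag{4}$$

Here $D_p=[\Gamma_p+i(\delta_p-\omega)]^{-1}$. We only require the background propagator $D_b(\omega)$ to be bounded and passive, $\mathrm{Re}\,D_b\ge0$ (see App. A).

The absorption coefficient is $\alpha=-\partial_z\langle|\mathcal E|^2\rangle/(2\langle|\mathcal E|^2\rangle)$. Without control it equals $\alpha_0=\alpha_p+\alpha_b$, where $\alpha_a=g_a^2\,\mathrm{Re}\,D_a$. The peak value of $\alpha_p$ is $\alpha_{\rm res}=g_p^2/\Gamma_p$. Each level has its own ratio

$$\beta_j=\frac{g_p\Omega_{bj}}{g_b\Omega_{pj}} . \tag{5}$$

The response of both pathways is contained in the matrix

$$M(\omega)=\sum_aD_a(\omega)\,\mathbf m_a\mathbf m_a^T=A(\omega)+iB(\omega), \tag{6}$$

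with $\mathbf m_a=(g_a,\Omega_{a1},\dots,\Omega_{aK})^T$. Its parts $A\ge0$ and $B$ are real and symmetric. Further $p$-lines, further phonon branches and momentum-dependent couplings change $M$ but preserve these properties.

Let us first ask what pulse shaping can achieve. For every control waveform, $\alpha$ is at least the average over the probe spectrum of

$$\alpha_{\rm fl}(\omega)=\min_{\mathbf u\in\mathbb C^K}\begin{pmatrix}1\\ \mathbf u\end{pmatrix}^{\!\dagger}A(\omega)\begin{pmatrix}1\\ \mathbf u\end{pmatrix} \tag{7}$$

(see App. A). For a single level this floor is

$$\alpha_{\rm fl}=\frac{\alpha_p\alpha_b(1-\beta)^2}{\alpha_p+\beta^2\alpha_b}. \tag{8}$$

For stationary fields, this is the non-interfering background of Fano and Cooper [10]. Since the bound holds for all waveforms, no modulation can repair the single-level scheme when $\beta\neq1$.

For two levels with $\beta_1\ne\beta_2$, the floor vanishes. Indeed, the weights

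$$w_1=\frac{1-\beta_2}{\beta_1-\beta_2},\qquad w_2=\frac{\beta_1-1}{\beta_1-\beta_2} \tag{9}$$

satisfy both dark-state conditions, $w_1+w_2=1$ and $\beta_1w_1+\beta_2w_2=1$. The difficulty is the splitting $\Delta=\delta_2-\delta_1>0$. Giving each level its own control tone does not suffice, because each tone also couples the other level to the broad absorbers.

We therefore set $\delta_1=0$ and use the combs

$$C^*(t)=\sum_{k=1}^Nc_ke^{-ik\Delta t},\qquad c_k=\sqrt{\tfrac{2}{N+1}}\,\sin k\varphi,\qquad \varphi=\frac{\pi}{N+1}, \tag{10}$$

$$\mathcal E_{\rm in}(t)=C^*(t)\left(\beta_1w_1+\beta_2w_2e^{-i\Delta t}\right). \tag{11}$$

Suppose that the two levels evolve freely, with amplitudes $-g_pw_j e^{-i\delta_jt}/\Omega_{pj}$. Equation (1) then gives

$$f_b=0,\qquad f_p=-g_p\kappa\,C^*(t)\left(1-e^{-i\Delta t}\right),\qquad \kappa=\frac{(1-\beta_1)(1-\beta_2)}{\beta_1-\beta_2}. \tag{12}$$

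The background is not driven at all, and the drive of the $p$-exciton vanishes at the center of every pulse.

This observation leads to our main result (see App. B). For any $\beta_1\neq\beta_2$, the exact steady-state field after a crystal of length $L$ obeys

$$\frac{\mathrm{Re}\,\langle\mathcal E_{\rm in}^*\,\mathcal E(L)\rangle}{\langle|\mathcal E_{\rm in}|^2\rangle}\ \ge\ \frac{2-\epsilon L}{2+\epsilon L}, \tag{13}$$

where

$$\epsilon=\alpha_{\rm res}\left[4\kappa^2\tan^2\frac{\varphi}{2}+\frac{1}{\cos^2(\varphi/2)}\sum_{j=1}^2w_j^2\,\frac{\Gamma_p\Gamma_j}{\Omega_{pj}^2}\right]. \tag{14}$$

In particular, $\alpha\le\epsilon$ at the entrance face. The first term of $\epsilon$ falls as $\pi^2\kappa^2/(N+1)^2$. The second is the ordinary EIT loss from Rydberg decay, which is also present at $\beta=1$. As both become small, the probe leaves the crystal with its original amplitude, shape and phase.

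Equation (13) involves no expansion in the control intensity, bandwidth or optical depth. It holds for any $\delta_p$ and any phonon spectrum. It also holds if the comb couples to any number of additional long-lived levels.

As an illustration, take $\alpha_p=\alpha_b=\alpha_{\rm res}$ across the comb, and assume $\beta_1=0.1$, $\beta_2=10$ and $\Gamma_p\Gamma_j/\Omega_{pj}^2=10^{-2}$. Either level alone has a floor of $0.80\,\alpha_{\rm res}$. With both levels and $N=20$, Eq. (14) gives $\epsilon<0.024\,\alpha_{\rm res}$. A crystal with $\alpha_{\rm res}L=10$ then transmits more than 60% of the probe power, compared with at most about $10^{-7}$ for one level. For $\Delta=10~\mu$eV, this comb has a repetition rate of 2.4 GHz and spans 0.2 meV.

Can another comb do better? We answer this for two levels with $\beta_j\ne1$ and a flat response, meaning that $D_p$ and $D_b$ are treated as constants with positive real parts. This describes fields whose bandwidth is small compared with $\Gamma_p$. Define $\mu=\alpha_p\alpha_b/\alpha_0$, $r_j=(1-\beta_j)^{-1}-\alpha_b/\alpha_0$, and

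$$\frac1{\alpha_N}=\frac1{\alpha_0}+\frac{\rho_N^2}{\mu},\qquad \rho_N=\frac12\sqrt{(r_1+r_2)^2+\frac{\cot^2\varphi}{\kappa^2}}+\frac{1}{2|\kappa|\sin\varphi}. \tag{15}$$

Consider any control comb with $N$ consecutive teeth of spacing $\nu$, any probe of the same period, and any detunings. Then (see App. D)

$$\alpha\ \ge\ \frac{\alpha_N}{\left[1+\Lambda\,(6\pi/\nu+2/\Delta)\right]^2},\qquad \Lambda=\sum_{a,j}\frac{\Omega_{aj}^2|D_a|^2}{\mathrm{Re}\,D_a}. \tag{16}$$

The rate $\Lambda$ measures the average power broadening. In the weak-control limit $\Gamma_j\ll\Lambda\ll\Delta,\nu$, the value $\alpha_N$ is attained and is therefore the exact optimum. For $N=1$ it is the smaller of the two single-level floors (8). For large $N$,

$$\alpha_N\simeq\frac{\alpha_p\alpha_b}{\alpha_p+\alpha_b}\,\frac{\pi^2\kappa^2}{(N+1)^2}. \tag{17}$$

Thus the $1/N^2$ law cannot be improved at fixed average intensity and tooth spacing. On the $p$-resonance, the first term of Eq. (14) exceeds this optimum asymptotically by the factor $1+\alpha_{\rm res}/\alpha_b$. Equation (15) holds at any probe detuning, so the comb also improves the off-resonant scheme of Ref. [9].

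The principle extends beyond two pathways. Consider an arbitrary matrix $M$ and $K$ levels whose spacings $\Delta_j=\delta_j-\delta_1$ are rationally independent. Let $A$ be constant across the comb, and let $\mathbf u$ be a real minimizer in Eq. (7). In the weak-control limit, a product of $K-1$ combs with $N$ teeth each achieves

$$\alpha\ \le\ \alpha_{\rm fl}+4\sin^2\frac\varphi2\,\Big(\sum_{j\ge2}\sqrt{A_{jj}}\,|u_j|\Big)^2+\sum_j\Gamma_ju_j^2 \tag{18}$$

at the entrance face (see App. C). For negligible Rydberg decay, the floor (7) is therefore the exact infimum over waveforms. It vanishes precisely when, on the absorbing channels, the probe couplings lie in the span of the control couplings. Congruent EIT is the one-dimensional case of this condition.

For nonlinear optics, the transparency must also be switchable. Suppose that a nearby exciton shifts both levels of the scheme (10) by $U$. For a flat response (see App. D),

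$$\alpha\ \ge\ \alpha_0\left[1+\frac{2\pi\Lambda/\Delta}{|\sin(\pi U/\Delta)|}\right]^{-2}. \tag{19}$$

For $\Lambda\ll\Delta$, the full absorption of line and background returns unless $U$ lies within a distance of order $\Lambda$ from a multiple of $\Delta$. Together, Eqs. (14) and (19) give an on/off ratio of the absorption that grows as $N^2$ until Rydberg decay takes over.

In conclusion, we have shown that a second long-lived level and matched combs remove the condition $\beta=1$ for simultaneous transparency of an exciton line and its phonon background. The price is a pulsed probe and a number of tones $N\gg|\kappa|$. This favors levels with very different ratios, for which states of different orbital character are natural candidates. We have not determined the $\beta_j$ of Cu₂O, and the values used above are assumptions.

Like Ref. [9], we have neglected ionization of the Rydberg states by the control field. Where this process is allowed, it adds to $A_{jj}$ in the flat approximation and raises the floor (7). Finally, Eq. (19) treats the interaction as a static shift, and the propagation of interacting photons through the comb remains open. Since our derivations rely only on passivity and on the coupling structure, they also apply to other media with mismatched absorption channels.

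## Appendix A: Response matrix and absorption floor

We first relate Eqs. (1)–(4) to the model of Ref. [9], with Fourier components proportional to $e^{-i\omega t}$. Its reduced description with constant couplings corresponds to $g_b=g$, $\Omega_{b1}=\Omega$ and

$$X_b=-\int d^3q\,X(\mathbf q),\qquad D_b(\omega)=\int\frac{d^3q}{\gamma(\mathbf q)-i\omega}. \tag{A1}$$

If one blue exciton $\mu$ mediates the background, we may instead keep it explicitly. Then $X_b=X_\mu$, the couplings are those of this exciton, and

$$D_b(\omega)=\left[\gamma_\mu-i\omega+\int d^3q\,\frac{h_\mu^2(\mathbf q)}{\gamma(\mathbf q)-i\omega}\right]^{-1}. \tag{A2}$$

This form allows an arbitrary phonon coupling $h_\mu(\mathbf q)$. It also retains the Raman and light-shift terms that are dropped in the reduced description. Both forms are passive, and they are bounded for nonzero linewidths.

With $\mathbf v=(\mathcal E,C^*S_1,\dots,C^*S_K)^T$, Eqs. (1)–(4) become

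$$\partial_z\mathcal E=-(M\mathbf v)_0,\qquad \dot S_j=-(\Gamma_j+i\delta_j)S_j-C\,(M\mathbf v)_j, \tag{A3}$$

where $M$ acts by multiplication in frequency space. More generally, let the intermediate amplitudes obey $\dot{\mathbf X}=-(\Gamma+iH)\mathbf X-iG\mathbf v$, with real $G$ and real symmetric $H$ and $\Gamma\ge0$. Then Eq. (A3) holds with $M=G^T[\Gamma+i(H-\omega)]^{-1}G$, which is symmetric and has a non-negative real part. We assume throughout that $M$ is bounded.

For periodic or quasiperiodic fields, the steady state exists and is unique. The operator acting on the $S_j$ in Eq. (A3) is the sum of a skew-adjoint operator and a bounded operator whose Hermitian part is at least $\min_j\Gamma_j$. It is therefore invertible, and the norm of its inverse is at most $1/\min_j\Gamma_j$.

Now add the equations for $\partial_z|\mathcal E|^2$ and $\partial_t\sum_j|S_j|^2$, and average over time. The time derivative drops out, which leaves

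$$\alpha\,\langle|\mathcal E|^2\rangle=\sum_k\mathbf v_k^\dagger A(\omega_k)\mathbf v_k+\sum_j\Gamma_j\langle|S_j|^2\rangle , \tag{A4}$$

where $k$ labels the Fourier components. By Eq. (7), each term of the first sum is at least $\alpha_{\rm fl}(\omega_k)|\mathcal E_k|^2$. This proves the floor. For pulses of finite energy entering an unexcited crystal, the same argument applies with integrals in place of sums and averages.

For one level, the quadratic form in Eq. (7) is $\alpha_p|1+x|^2+\alpha_b|1+\beta x|^2$ with $x=\Omega_{p1}u/g_p$. Its minimum is Eq. (8).

## Appendix B: Transmission of the matched comb

In this appendix, we prove Eq. (13). We test the exact solution against a freely evolving trial state, in the spirit of variational principles for non-Hermitian dissipative systems [21].

Let $Y_j=-g_pw_je^{-i\delta_jt}/\Omega_{pj}$ for $j=1,2$, and $Y_j=0$ for all other levels. These functions have the period of the comb and obey $\dot Y_j=-i\delta_jY_j$. Let $\tilde f_a$ be the drive (1) evaluated with $\mathcal E_{\rm in}$ and $Y_j$. By Eq. (5), $\tilde f_b=0$. Since $(\beta_1-1)w_1=-\kappa$ and $(\beta_2-1)w_2=\kappa$, the drive $\tilde f_p$ is given by Eq. (12).

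The amplitudes (10) satisfy $\sum_kc_k^2=1$ and $\sum_kc_kc_{k-1}=\cos\varphi$. With $\lambda=4\sin^2(\varphi/2)$, this gives

$$\langle|\tilde f_p|^2\rangle=g_p^2\kappa^2\lambda,\qquad \langle|\mathcal E_{\rm in}|^2\rangle=1-(\beta_1w_1)(\beta_2w_2)\lambda\ \ge\ \cos^2\frac\varphi2 . \tag{B1}$$

The inequality holds because two real numbers with unit sum have a product of at most $1/4$. Comparison with Eq. (14) yields

$$\frac{\langle|\tilde f_p|^2\rangle}{\Gamma_p}+\sum_j\Gamma_j|Y_j|^2\ \le\ \epsilon\,\langle|\mathcal E_{\rm in}|^2\rangle . \tag{B2}$$

We now rescale $\mathcal E_{\rm in}$ and $Y_j$ together so that $\langle|\mathcal E_{\rm in}|^2\rangle=1$. For the exact solution, define

$$O(z)=\langle\mathcal E_{\rm in}^*\mathcal E\rangle,\qquad P(z)=\langle|\mathcal E|^2\rangle,\qquad W(z)=\Gamma_p\langle|X_p|^2\rangle+\sum_j\Gamma_j\langle|S_j|^2\rangle . \tag{B3}$$

Since $\mathrm{Re}\,D_p=\Gamma_p|D_p|^2$ and the background loss is non-negative, Eq. (A4) implies $P'\le-2W$.

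Periodicity and Eq. (3) give

$$0=\langle\partial_t(Y_j^*S_j)\rangle=-\Gamma_j\langle Y_j^*S_j\rangle-i\sum_a\Omega_{aj}\langle CY_j^*X_a\rangle . \tag{B4}$$

We sum this over $j$ and add it to $O'=-i\sum_ag_a\langle\mathcal E_{\rm in}^*X_a\rangle$. The result is

$$O'=-i\langle\tilde f_p^*X_p\rangle-i\langle\tilde f_b^*X_b\rangle-\sum_j\Gamma_j\langle Y_j^*S_j\rangle . \tag{B5}$$

The background term vanishes, whatever $D_b$ may be. The Cauchy–Schwarz inequality and Eq. (B2) then give $|O'|\le\sqrt{\epsilon W}$. Integrating from $O(0)=1$ and using Cauchy–Schwarz again, we find

$$|1-O(L)|^2\le\epsilon L\int_0^LW\,dz\le\frac{\epsilon L}{2}\,[1-P(L)] . \tag{B6}$$

Put $x=\mathrm{Re}\,O(L)$, so that $x^2\le P(L)\le1$. Equation (B6) implies $(1-x)^2\le(\epsilon L/2)(1-x^2)$. Hence $x\ge(2-\epsilon L)/(2+\epsilon L)$, which is Eq. (13). For $\epsilon L\le2$, the transmitted power fraction is at least the square of this bound. Expanding to first order in $L$ gives $\alpha(0)\le\epsilon$.

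## Appendix C: Weak-control limit

Here, we treat a general bounded and continuous $M(\omega)$. Let the spacings $\boldsymbol\Delta=(\Delta_2,\dots,\Delta_K)$ be rationally independent, which is automatic for $K=2$. We use modulation frequencies $\boldsymbol\nu=(\nu_2,\dots,\nu_K)$ and indices $k\in\mathbb Z^{K-1}$. Put $e_1=0$, and let $e_2,\dots,e_K$ be the unit vectors. The fields are finite sums with real coefficients,

$$C^*=\sum_kc_ke^{-ik\cdot\boldsymbol\nu t},\qquad \mathcal E=\sum_k\mathcal E_ke^{-ik\cdot\boldsymbol\nu t}. \tag{C1}$$

To define the limit, we multiply the control field by $\sqrt I$ and let $I\to0$ with

$$\Gamma_j=I\tilde\Gamma_j,\qquad \delta_j=e_j\cdot\boldsymbol\nu+I\tilde\delta_j . \tag{C2}$$

The $K$ numbers $\tilde\delta_j$ can be chosen freely through the control carrier frequency and the $K-1$ modulation frequencies. As $I\to0$, we have $\boldsymbol\nu\to\boldsymbol\Delta$. The $\nu_j$ are rationally independent for all but countably many $I$, which we exclude.

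The Fourier components of $s_j=\sqrt I S_j$ obey

$$\left[\tilde\Gamma_j+i\tilde\delta_j+\frac{i\,(e_j-k)\cdot\boldsymbol\nu}{I}\right]s_{j,k}=-\sum_lc_{l-k}\,[M(l\cdot\boldsymbol\nu)\mathbf v_l]_j . \tag{C3}$$

By the inverse bound of App. A, $s$ is bounded uniformly in $I$, and so is the right-hand side. Every fixed component with $k\ne e_j$ therefore tends to zero.

The equations for $k=e_j$ involve only finitely many components. Hence the $s_{j,e_j}$ converge to the unique solution $\sigma_j$ of

$$(\tilde\Gamma_j+i\tilde\delta_j)\sigma_j+\sum_lc_{l-e_j}[M(l\cdot\boldsymbol\Delta)\mathbf v_l]_j=0,\qquad \mathbf v_l=(\mathcal E_l,\,c_{l-e_1}\sigma_1,\dots,c_{l-e_K}\sigma_K)^T. \tag{C4}$$

The absorption $\alpha\langle|\mathcal E|^2\rangle=\mathrm{Re}\sum_l\mathcal E_l[M\mathbf v_l]_0$ also involves only finitely many components. By Eq. (C4), it converges to

$$Q(\boldsymbol\sigma)=\sum_l\mathbf v_l^\dagger A(l\cdot\boldsymbol\Delta)\mathbf v_l+\sum_j\tilde\Gamma_j|\sigma_j|^2 . \tag{C5}$$

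We now show that the detunings can be chosen to minimize $Q$. Its minimizer is real because all coefficients are real. For real $\boldsymbol\sigma$, the real part of Eq. (C4) is the stationarity condition of $Q$. The imaginary part is solved by

$$\tilde\delta_j=-\frac1{\sigma_j}\sum_lc_{l-e_j}[B(l\cdot\boldsymbol\Delta)\mathbf v_l]_j . \tag{C6}$$

If the minimizer has $\sigma_j=0$, the same value of $Q$ is approached by removing that level with $\tilde\delta_j\to\infty$. Thus $\min Q$ can be reached for every pair of real combs.

To obtain Eq. (18), let $c_k$ be the product of $K-1$ sine windows (10), and take $\mathcal E_k=c_k$. We bound $\min Q$ by its value at $\boldsymbol\sigma=\mathbf u$. There, $\mathbf v_l$ is the sum of $c_l(1,\mathbf u)^T$ and a vector whose only nonzero entries are $(c_{l-e_j}-c_l)u_j$ for $j\ge2$.

For constant $A$, the first part contributes $\alpha_{\rm fl}$. The cross term vanishes because $[A(1,\mathbf u)^T]_j=0$ for $j\ge1$. Since $\sum_l(c_{l-e_j}-c_l)^2=4\sin^2(\varphi/2)$, the triangle inequality bounds the second part and gives Eq. (18). Its last term is $\sum_j\tilde\Gamma_ju_j^2$ in the scaled variables.

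If $A$ varies across the comb, the bound increases by at most $(1+|\mathbf u|^2)\max_l\|A(l\cdot\boldsymbol\Delta)-A\|$, where $A$ is the reference value used in Eq. (7).

## Appendix D: Optimal comb and blockade

In this appendix, $K=2$, the response is flat, and the fields have period $T=2\pi/\nu$. We write $\|F\|^2=\langle|F|^2\rangle$ and use the seminorm

$$\|\mathbf v\|_A^2=\langle\mathbf v^\dagger A\mathbf v\rangle=\sum_a\mathrm{Re}\,D_a\,\|f_a\|^2\ \le\ \alpha\|\mathcal E\|^2 . \tag{D1}$$

**Off-resonant amplitudes.** By Eq. (A3), $S_j(t)=T^{-1}\int_0^TG_j(t-t')h_j(t')\,dt'$, with the force $h_j=-C\sum_a\Omega_{aj}D_af_a$. For $\gamma_j=\Gamma_j+i\delta_j$, the periodic Green function is

$$G_j(t)=\sum_k\frac{e^{-ik\nu t}}{\gamma_j-ik\nu}=\frac{Te^{-\gamma_jt}}{1-e^{-\gamma_jT}},\qquad 0<t<T . \tag{D2}$$

Let $\Lambda_j=\sum_a\Omega_{aj}^2|D_a|^2/\mathrm{Re}\,D_a$, so that $A_{jj}\le\Lambda_j$ and $\Lambda=\Lambda_1+\Lambda_2$. The Cauchy–Schwarz inequality gives $\langle|h_j|\rangle\le\sqrt{\Lambda_j}\,\|\mathbf v\|_A$.

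Suppose that we split off parts $S_j'$ generated by kernels of modulus at most $\bar G$. Then $|S_j'|\le\bar G\sqrt{\Lambda_j}\,\|\mathbf v\|_A$ at all times. The vector $\mathbf v'=(0,C^*S_1',C^*S_2')^T$ therefore obeys $\|\mathbf v'\|_A\le\bar G\Lambda\|\mathbf v\|_A$. For the remainder $\mathbf v^0=\mathbf v-\mathbf v'$, we obtain

$$\alpha\ \ge\ \frac{\|\mathbf v^0\|_A^2}{(1+\bar G\Lambda)^2\,\|\mathcal E\|^2}. \tag{D3}$$

**Blockade.** For $\nu=\Delta$ and a common shift $U$, we have $|1-e^{-\gamma_jT}|\ge|\sin(UT/2)|$. We take $S_j'=S_j$, so that $\bar G=T/|\sin(UT/2)|$ and $\|\mathbf v^0\|_A^2=\alpha_0\|\mathcal E\|^2$. Equation (D3) then gives Eq. (19).

**Reduction to one harmonic per level.** For a general comb, let $k_j$ be an integer nearest to $\delta_j/\nu$. Let $S_j'$ contain all harmonics except $k_j$. Its kernel has modulus $T|F|$, where

$$F=\frac{e^{-\zeta\tau}}{1-e^{-\zeta}}-\frac1\zeta=\frac{\int_0^1(e^{-\zeta\tau}-e^{-\zeta\tau'})\,d\tau'}{1-e^{-\zeta}} . \tag{D4}$$

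Here $\tau=t/T$ and $\zeta=(\gamma_j-ik_j\nu)T=x+iy$, with $x\ge0$ and $|y|\le\pi$.

For $x\ge1$, the first form gives $|F|\le(1-e^{-1})^{-1}+1<3$. For $x\le1$, the numerator of the second form is at most $|\zeta|/2$ in modulus. The denominator obeys

$$|1-e^{-\zeta}|^2=(1-e^{-x})^2+4e^{-x}\sin^2(y/2)\ge(0.38\,|\zeta|)^2 ,$$

so that again $|F|<3$.

If $k_1=k_2$, one of the levels is detuned from this harmonic by at least $\Delta/2$. We include that harmonic in its $S_j'$ as well, which adds at most $2/\Delta$ to the kernel. In all cases, we may take $\bar G=6\pi/\nu+2/\Delta$. The remaining amplitudes are $\sigma_je^{-ik_j\nu t}$, where either $k_1\ne k_2$ or one $\sigma_j$ vanishes.

**Minimization.** Define $Z_j=(1-\beta_j)(\Omega_{pj}/g_p)\,\sigma_jC^*e^{-ik_j\nu t}$. The two drives of $\mathbf v^0$ are then

$$\frac{f_p}{g_p}=\mathcal E+\sum_j\frac{Z_j}{1-\beta_j},\qquad \frac{f_b}{g_b}=\mathcal E+\sum_j\frac{\beta_jZ_j}{1-\beta_j} .$$

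Separating their weighted mean from their difference gives

$$\|\mathbf v^0\|_A^2=\alpha_0\|\mathcal E+r_1Z_1+r_2Z_2\|^2+\mu\|Z_1+Z_2\|^2 . \tag{D5}$$

If both $Z_j$ are nonzero, their normalized overlap has modulus $|\sum_kc_k^*c_{k-m}|$, with $m=k_2-k_1\neq0$. This sum splits into chains of at most $N$ teeth. The adjacency matrix of a chain with $n$ sites has the largest eigenvalue $2\cos[\pi/(n+1)]$. The overlap is therefore at most $\cos\varphi$, with equality for $m=1$ and the sine window (10). This is Fejér's classical inequality [22].

The angle $\psi\le\pi/2$ between $Z_1$ and $Z_2$ thus satisfies $\psi\ge\varphi$. In an orthonormal basis of their span, the linear map $Z_j\mapsto r_jZ_j$ has the matrix

$$R=\begin{pmatrix}r_1&(r_2-r_1)\cot\psi\\0&r_2\end{pmatrix}. \tag{D6}$$

A real triangular matrix with diagonal entries $a,d$ and off-diagonal entry $b$ has the norm $\frac12\sqrt{(a+d)^2+b^2}+\frac12\sqrt{(a-d)^2+b^2}$. Since $r_1-r_2=1/\kappa$, the norm of $R$ decreases with $\psi$ and equals $\rho_N$ at $\psi=\varphi$. Hence

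$$\|r_1Z_1+r_2Z_2\|\le\rho_N\|Z_1+Z_2\| . \tag{D7}$$

This also holds if one $Z_j$ vanishes, because $|r_j|\le\rho_N$.

With $\xi=\|r_1Z_1+r_2Z_2\|/\|\mathcal E\|$, Eqs. (D5) and (D7) give

$$\frac{\|\mathbf v^0\|_A^2}{\|\mathcal E\|^2}\ \ge\ \alpha_0(1-\xi)^2+\frac{\mu\,\xi^2}{\rho_N^2}\ \ge\ \left(\frac1{\alpha_0}+\frac{\rho_N^2}{\mu}\right)^{-1}=\alpha_N . \tag{D8}$$

Together with Eq. (D3), this proves Eq. (16).

To attain equality in Eq. (D8), choose the sine window with $m=1$. Take $Z_1+Z_2$ along the leading right singular vector of $R$, and take $\mathcal E$ antiparallel to $r_1Z_1+r_2Z_2$ with the minimizing $\xi$. All Fourier coefficients are then real. By App. C, suitable detunings realize this value as $I\to0$ followed by $\tilde\Gamma_j\to0$. Thus $\alpha_N$ is the exact weak-control optimum.
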